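\documentclass[seceq]{ptptex}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\epsilon}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\per}{\mathcal{T}}
\newcommand{\id}{\mathrm{id}}

\title{RENORMALIZATION GROUP REDUCTION OF THE FROBENIUS-PERRON OPERATOR FOR ALL TIMES}
\author{Claude}
\date{Autonomous unpublished manuscript}


\abst{The Renormalization Group (RG) reduction of the Frobenius-Perron operator of an analytic kicked rotation is carried to all orders and is proved to remain valid for infinitely many iterations. Under non-degeneracy conditions, both far from resonances and close to one, the distribution of the entire trajectory is exponentially close to that generated by the optimally truncated RG equation. The estimate holds on regions which contain separatrices, island chains and circles without twist. The RG equation is of Liouville rather than Fokker-Planck type, and the density relaxes by phase mixing down to an exponentially small level. For the standard map with kick strength $\eps$, the error is bounded both above and below by expressions of the form $\exp(-{\rm const}/\sqrt{\eps})$.}

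\begin{document}

\maketitle

\section{Introduction}

A rotation combined with a kick is the basic model of a particle that meets a nonlinear element once per turn, as in a storage ring. What one observes in such a system is usually an ensemble, followed over a very large number of turns. Its density is advanced by the Frobenius-Perron operator. One would like to replace this operator by a simpler one without losing control at late times.

Tzenov \cite{Tzenov} applied the Renormalization Group (RG) method \cite{CGO} to this problem. He derived the reduced equation to second order in the kick strength $\eps$, both far from resonances and close to one, and interpreted its continuous limit as a Fokker-Planck equation. The derivation is formal and gives no error estimate.

Rigorous results on reductions of this type are of two kinds. Those of the first kind hold for a finite time. RG equations for flows have been justified on times of order $1/\eps$ \cite{Chiba}, and normal forms with exponentially small remainders reach exponentially long times \cite{Neishtadt,BMT,BG}. Ensembles have been controlled on that time scale by Liu and Li \cite{LiuLi}, after Mitchell's treatment of integrable systems \cite{Mitchell}. Results of the second kind come from KAM theory \cite{Lazutkin,Poschel,Shang}. The closest to ours are those of Shang \cite{Shang99} and of Ding and Shang \cite{DingShang} on symplectic integrators. In a region with action-angle variables, they show that exact and numerical tori of equal frequency differ by a power of the step. Biasco and Chierchia \cite{BC} showed that the tori of generic mechanical systems with two degrees of freedom leave out only an exponentially small set, separatrices included.

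We prove that the truncated RG equation, which is obtained in finitely many steps, describes the density \emph{for all times}. The error is exponentially small at the optimal order, and it is a power of $\eps$ at a fixed order. It does not grow with time. Near a resonance it is global across separatrices and islands. The estimate concerns the law of the whole trajectory, so it covers correlations between any number of times. In the terminology of Tupper \cite{Tupper}, this is weak shadowing on an infinite time interval. The normal form lemma and the KAM theorem that we use are classical, and the pairing of tori by frequency is taken from Ref.~\cite{Shang99}. To our knowledge the resulting all-time statement is new.

Paragraph 2 introduces the operator and its RG series. Paragraph 3 states the main theorem and proves it away from resonances. Paragraph 4 completes the proof near a resonance. In Paragraph 5 we treat the standard map, for which the form of the error is optimal. Examples are given in Paragraph 6 and conclusions in Paragraph 7. The estimates for the RG series are derived in Appendix A.

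\section{The Frobenius-Perron Operator for a Kicked Rotation}

Let $z=(x,p)$, with $x=\sqrt{2J}\cos a$ and $p=-\sqrt{2J}\sin a$. A Hamiltonian $H$ has the vector field $X_H=(\partial_pH,-\partial_xH)$ and the flow $\varphi_H^t$. We write $\{F,H\}=\partial_xF\,\partial_pH-\partial_pF\,\partial_xH$. The flow $R_\theta=\varphi_J^\theta$ is the rotation $a\mapsto a+\theta$. The map and its Frobenius-Perron operator are
\begin{equation}
T(x,p)=R_\omega\bigl(x,\,p-\eps V'(x)\bigr),\qquad \omega=\omega_0+\eps\,\delta(\eps),\qquad {\bf U}f=f\circ T^{-1}.
\end{equation}
The potential $V$ is real-analytic on $\RR$, and the detuning $\delta$ is real-analytic near $0$. We put $R=R_{\omega_0}$ and distinguish two situations.
\begin{itemize}
\item \emph{Non-resonant:} $|e^{il\omega_0}-1|\ge c_0|l|^{-\tau}$ for all integers $l\neq0$, where $\tau\ge1$. We set $q=1$, and $\Pi$ is the average over all rotations.
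\item \emph{Resonant:} $\omega_0/2\pi$ is rational with denominator $q$. We set $\tau=0$, and $\Pi$ is the average over the $q$ powers of $R$.
\end{itemize}
Fix a closed disc $B$ centred at the origin, and let $B_s$ be its $s$-neighbourhood in $\mathbb{C}^2$. Positive constants $c,C$ may change from line to line. They never depend on $\eps$, on the order $m$, on the time $n$, or on the parameter $\gamma$ used below.

\begin{lemma}\label{series}
There are $\rho,C_0>0$ and real-analytic functions $h_j=\Pi h_j$, with $h_j(0)=0$, such that
\begin{equation}
h_1=\delta(0)J+\Pi V+{\rm const},\qquad \sup_{B_{2\rho}}|\nabla h_j|\le (C_0j^{\tau+1})^j ,
\end{equation}
and the following holds. Call $m\ge1$ admissible if $2C_0\eps m^{\tau+1}\le1$, and put
\begin{equation}
H_m=\sum_{j\le m}\eps^jh_j,\qquad T_m=R\circ\varphi^1_{H_m},\qquad \mu=(C_0\eps m^{\tau+1})^{m+1}.
\end{equation}
For admissible $m$ there is an area-preserving real-analytic map $\Phi=\Phi_m$ with
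\begin{equation}
\sup_{B_{2\rho}}|\Phi-\id|\le C\eps m^\tau,\qquad \sup_{B_\rho}|\Phi^{-1}\circ T\circ\Phi-T_m|\le\mu .
\end{equation}
\end{lemma}

The proof is in Appendix A. Note that $\eps m^\tau\le C\eps^{1/(\tau+1)}$, so $\Phi$ is uniformly $C^1$-close to the identity. For admissible $m>l$ and $l<j\le m$, the $j$-th term of $\nabla H_m$ is at most $2^{l+1-j}(C_0\eps j^{\tau+1})^{l+1}$. Hence
\begin{equation}
\sup_{B_\rho}|H_m-H_l|\le C_l\,\eps^{l+1}\label{uniform}
\end{equation}
uniformly in $m$.

The RG map and the RG propagator are
\begin{equation}
T_{RG}=\Phi\circ T_m\circ\Phi^{-1},\qquad {\bf U}_{RG}f=f\circ T_{RG}^{-1}.
\end{equation}
Equivalently, ${\bf U}_{RG}^nf=\widetilde F(n)\circ R^{-n}\circ\Phi^{-1}$, where the renormalized distribution function solves
\begin{equation}
\partial_n\widetilde F=\{H_m,\widetilde F\},\qquad \widetilde F(0)=f\circ\Phi .\label{RG}
\end{equation}
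In the non-resonant case with $\delta=0$, write $V=\sum_lV_l(J)e^{ila}$. Then (see Appendix A)
\begin{equation}
h_1=V_0+{\rm const},\qquad h_2=-\frac12\sum_{l\ge1}l\cot\frac{l\omega}{2}\;\partial_J|V_l|^2+{\rm const}.\label{h2}
\end{equation}
Let $L_j=\{h_j,\cdot\}$. To second order, one step of (\ref{RG}) changes $\widetilde F$ by $[\eps L_1+\eps^2(L_2+L_1^2/2)]\widetilde F$. This is the discrete non-resonant RG equation of Ref.~\cite{Tzenov}. The Fokker-Planck form arises there when this difference is replaced by a derivative and the term $L_1^2/2$ is kept. That term belongs to the exponential and does not represent diffusion; indeed, ${\bf U}$ preserves the $L^2$ norm. The need to exponentiate RG maps was stressed by Goto and Nozaki \cite{Goto}.

\section{Renormalization Group Treatment for All Times}

We consider a compact region $D$ in the interior of $B$, in one of three cases.
\begin{itemize}
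\item[(A)] \emph{No resonance.} The $h_j$ are then functions of $J$. We assume that some $h_j''$ is not identically zero, and let $k$ be the first such index. The region $D$ is any disc centred at the origin.
\item[(B)] \emph{Strong resonance.} Let $h_k$ be the first non-zero coefficient. The region $D$ is connected and is bounded by finitely many regular level curves of $h_k$. The critical points of $h_k$ in $D$ are non-degenerate, and its closed orbits in $D$ do not all have the same period.
\item[(C)] \emph{Weak resonance.} The first non-zero coefficient is a function $h_k(J)$ with $h_k'(0)\ne0$ and $h_k''\not\equiv0$. Let $h_{k'}$ be the first coefficient that depends on $a$. The region $D$ is a disc centred at the origin. Every circle $J=J_*$ in $D$ on which $h_k'=0$ is interior to $D$ and has $h_k''(J_*)\neq0$, and the critical points of $a\mapsto h_{k'}(a,J_*)$ are non-degenerate.
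\end{itemize}
The condition on the periods in (B) is automatic if $D$ contains a saddle. In all three cases the twist may vanish on some orbits.

\begin{theorem}\label{main}
Assume (A), (B) or (C). There are $C,\kappa,\eps_0>0$ and an integer $k_*$, equal to $k$ in cases (A) and (B), with the following property. Let $0<\eps<\eps_0$, let $m\ge k_*$ be admissible, and put
\begin{equation}
\Delta=C\,(\mu/\eps^{k_*})^\kappa .
\end{equation}
Then there are a Borel set $D_0\subset D$ and a Borel map $\Gamma:D_0\to\RR^2$ such that
\begin{equation}
{\rm area}(D\setminus D_0)\le\Delta,\qquad \Bigl|\int_{D_0}F\circ\Gamma-\int_DF\Bigr|\le\Delta\sup|F|\label{meas}
\end{equation}
for every bounded Borel function $F$, and
\begin{equation}
|T^n\Gamma(z)-T_{RG}^n(z)|\le\Delta\qquad\mbox{for all } z\in D_0\mbox{ and all } n\ge0.\label{shadow}
\end{equation}
For the largest admissible $m$ one has $\Delta\le C\exp(-c\,\eps^{-1/(\tau+1)})$. Near a resonance this is $C\exp(-c/\eps)$.
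\end{theorem}

Let $\|f\|$ be the sum of the supremum and the Lipschitz constant of $f$. Let $\overline F$ be the average of $f\circ\Phi$ along the closed orbits of $H_m$. In case (A), orbits will always mean the circles $J={\rm const}$.

\begin{corollary}\label{cor}
Let $f$ be a Lipschitz function supported in $D$. Let $G$ be a Borel function of the sequence $(z_n)_{n\ge0}$ with $|G|\le1$, which is $1$-Lipschitz for the distance $\sup_n|z_n-z_n'|$. Then
\begin{equation}
\Bigl|\int f(z)\,\bigl[G\bigl((T^nz)_n\bigr)-G\bigl((T_{RG}^nz)_n\bigr)\bigr]\,dz\Bigr|\le C\Delta\|f\|.\label{path}
\end{equation}
In particular, for every bounded Lipschitz observable $g$,
\begin{equation}
\sup_{n\ge0}\Bigl|\int g\,({\bf U}^nf-{\bf U}_{RG}^nf)\Bigr|\le C\Delta\|f\|\,\|g\|.\label{dens}
\end{equation}
Moreover, for all $n\ge1$,
\begin{equation}
\Bigl|\int g\,({\bf U}^nf-\overline F\circ R^{-n}\circ\Phi^{-1})\Bigr|\le C\bigl[(\eps^{k_*}n)^{-\kappa}+\Delta\bigr]\|f\|\,\|g\|.\label{relax}
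\end{equation}
\end{corollary}

For $k_*=1$, relaxation thus sets in after about $1/\eps$ turns. The Fokker-Planck equation of Ref.~\cite{Tzenov} needs about $1/\eps^2$ turns to damp the angular harmonics.

\subsection*{Regular annuli}

Put $S=(\Phi^{-1}T\Phi)^q$ and $S_0=T_m^q$. By Lemma \ref{series}, $|S-S_0|\le C\mu$ on $B_{\rho/2}$. In the resonant case $S_0=\varphi^q_{H_m}$. Let $\TT=\RR/2\pi\mathbb{Z}$, and fix $b\ge1$. An annulus of closed orbits of $H_m$ is called \emph{$\gamma$-regular} if it has an area-preserving action-angle chart $\Theta$, defined on $\TT\times\mathcal I$, with two properties.
\begin{enumerate}
\item $\Theta$ extends holomorphically to the $\gamma^b$-neighbourhood of $\TT\times\mathcal I$. There it takes values in $B_{\rho/2}$, and $|D\Theta|\le\gamma^{-b}$.
\item In this chart $S_0(\theta,I)=(\theta+\beta(I),I)$. One has $|\beta'|\ge\eps^k\gamma^b$ on $\mathcal I$, and $|\beta'|,|\beta''|\le\eps^k\gamma^{-b}$ on the complex $\gamma^b$-neighbourhood of $\mathcal I$.
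\end{enumerate}

\begin{lemma}\label{cover}
There are $b,\kappa_0,\gamma_0>0$ and a neighbourhood of $D$ with the following property. Let $\eps$ be small, let $m\ge k$ be admissible, and let $\gamma\le\gamma_0$. In case (C) assume also that $m\ge k'$ and $\gamma\le\eps$. Then the neighbourhood is covered, up to area $C\gamma^{\kappa_0}$, by at most $1/\gamma$ disjoint $\gamma$-regular annuli.
\end{lemma}

We shall use the following sublevel estimate. Let $u_0\not\equiv0$ be holomorphic near a compact interval. If a real-analytic $u$ is close enough to $u_0$ on a fixed complex neighbourhood, then $\{|u|<\gamma\}$ consists of at most $C$ intervals of total length at most $C\gamma^{\kappa_0}$. Indeed, near each point some derivative of $u_0$, and hence of $u$, is bounded away from zero. Rolle's theorem and van der Corput's sublevel lemma then apply.

\noindent\emph{Proof of Lemma \ref{cover} in case (A).} Take the chart $(a,J)$, in which $\beta=\omega_0+H_m'(J)$. By (\ref{uniform}), $\eps^{-k}\beta'=h_k''+O(\eps)$ on a fixed complex neighbourhood of the range of $J$. Remove the sets $J<\gamma$ and $|\eps^{-k}\beta'|<\gamma$, and apply the sublevel estimate. \hfill$\Box$

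Cases (B) and (C) are proved in Paragraph 4. The rest of the present paragraph applies to all three cases.

\subsection*{Proof of Theorem \ref{main}}

We use the KAM theorem of Lazutkin and P\"oschel \cite{Lazutkin,Poschel}, in its version for finitely differentiable maps \cite{Shang}. With the circles labelled by their frequency, and the Diophantine constant chosen as a small power of the perturbation, it gives the following.

\medskip
\noindent{\bf KAM theorem.} \emph{There are an integer $r$ and constants $\alpha\in(0,1)$, $\vartheta_0>0$ with this property. Let $A_0(\theta,y)=(\theta+\theta_0+y,\,y)$, with any real $\theta_0$. Let $A$ be a smooth exact symplectic map on $\TT\times[-2,2]$ with $\|A-A_0\|_{C^r}\le\vartheta\le\vartheta_0$. Then there are a closed set $\mathcal Y\subset[-1,1]$, whose complement in $[-1,1]$ has length at most $\vartheta^\alpha$, and a map $\Psi$ on $\TT\times\mathcal Y$ with $A\circ\Psi=\Psi\circ A_0$. The supremum and the Lipschitz constant of $\Psi-\id$ are at most $\vartheta^\alpha$.}
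\medskip

Put
\begin{equation}
\nu=\mu/\eps^k,\qquad \ell=\nu^{1/3},\qquad \gamma=\nu^{\kappa_1}.
\end{equation}
We write $X\lesssim Y$ for $X\le\gamma^{-C}Y$, with $C$ independent of $\kappa_1$. Only finitely many such exponents occur. We fix $\kappa_1>0$ so small that each factor $\gamma^{-C}$ is at most $\ell^{-\alpha/4}$.

If $\Delta\ge{\rm area}(D)$, the theorem holds with $D_0$ empty. We may therefore assume that $\nu$ is small. In case (C) we take $k_*\ge\max(k',\,k+1/\kappa_1)$, and may then also assume that $\gamma\le\eps$. So Lemma \ref{cover} applies.

\emph{Step 1: thin annuli.} Cut each interval $\mathcal I$ into pieces $[I_0-\ell,I_0+\ell]$ and discard what is left over. The discarded area is at most $C\ell/\gamma$. Fix one piece and set
\begin{equation}
M=\Bigl\lceil\frac1{\ell|\beta'(I_0)|}\Bigr\rceil,\qquad y=\pm\frac{I-I_0}{\ell},\qquad M\beta(I)=\theta_0+Y(y),
\end{equation}
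where the sign is that of $\beta'(I_0)$ and $Y(0)=0$. By property 2,
\begin{equation}
M\lesssim\frac1{\ell\eps^k},\qquad |Y'(y)-1|\lesssim\ell\quad\mbox{for complex }|y|\le3.\label{Y}
\end{equation}
In particular $|d\beta/dy|\le2/M$.

\emph{Step 2: the first $M$ iterations.} The chart $\Theta$ has Jacobian $\pm1$. By property 1 it has local inverses on balls whose radius is a fixed power of $\gamma$, with Lipschitz constant $\lesssim1$. Hence, for $|{\rm Im}\,\theta|\le\gamma^b/2$ and $|y|\le3$, the map $S$ is holomorphic in the chart. There it differs from $S_0$, in the variables $(\theta,I)$, by at most some number $e\lesssim\mu$.

Start from $|{\rm Im}\,\theta|\le\gamma^b/8$, $|{\rm Im}\,y|\le\gamma^b/8$ and $|{\rm Re}\,y|\le5/2$. Induction on $j\le M$ gives, for $(\theta_j,y_j)=S^j(\theta,y)$,
\begin{equation}
|y_j-y|\le\frac{je}{\ell},\qquad |\theta_j-\theta-j\beta(I)|\le je+j\,\frac2M\,\frac{Me}{\ell}\le\frac{3Me}{\ell}.
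\end{equation}
Here $Me/\ell\lesssim\nu/\ell^2=\ell$. The induction closes because $|{\rm Im}\,(\theta+j\beta)|\le3\gamma^b/8$, so the orbit stays in the domain. Thus, in the variables $(\theta,y)$,
\begin{equation}
|S^j-S_0^j|\lesssim\ell,\qquad 0\le j\le M.\label{finite}
\end{equation}
By (\ref{Y}), (\ref{finite}) and the Cauchy estimates, $\|S^M-A_0\|_{C^r}\le\vartheta:=\ell^{1/2}$ on $\TT\times[-2,2]$. The map $S$ preserves $\oint p\,dx$ along closed curves, so $S^M$ is exact in the chart.

\emph{Step 3: matching of frequencies.} Apply the KAM theorem to $A=S^M$, and define
\begin{equation}
\Gamma_0(\theta,y)=\Psi(\theta,Y(y))\quad\mbox{on}\quad \mathcal G=\TT\times\{y\in[-1,1]:\ Y(y)\in\mathcal Y\}.
\end{equation}
The set $\mathcal G$ is invariant under $S_0$, and it omits a fraction at most $C\vartheta^\alpha$ of the thin annulus. Since $S_0^M(\theta,y)=(\theta+\theta_0+Y(y),y)$, we have the exact relation
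\begin{equation}
S^M\circ\Gamma_0=\Gamma_0\circ S_0^M .
\end{equation}
The supremum and the Lipschitz constant of $\Gamma_0-\id$ are at most $C\vartheta^\alpha$.

Let $w\in\mathcal G$ and $n=iM+j$ with $0\le j<M$, and put $w'=S_0^{iM}w$. The shear $S_0^j$ is $3$-Lipschitz in $(\theta,y)$. So (\ref{finite}) gives
\begin{equation}
|S^n\Gamma_0w-S_0^nw|=|S^j\Gamma_0w'-S_0^jw'|\le C\vartheta^\alpha ,
\end{equation}
whatever the value of $n$. In the plane this distance is $\lesssim\vartheta^\alpha$, and hence at most $\ell^{\alpha/4}$. Times that are not multiples of $q$ require fewer than $q$ further steps. Each of them multiplies the distance by at most $C$ and adds at most $\mu$.

\emph{Step 4: areas.} The map $\Gamma_0$ is injective and changes areas by a factor $1+O(\vartheta^\alpha)$. Its image lies within $C\vartheta^\alpha$ of $\TT\times[-1,1]$. It therefore carries the area measure on $\mathcal G$ to the area measure on the thin annulus, with a relative error $O(\vartheta^\alpha)$ in total variation.

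Now take the union over all thin annuli and conjugate by $\Phi$. This defines a map $\Gamma$ satisfying (\ref{shadow}), on a set which covers $D$ up to area $C(\gamma^{\kappa_0}+\ell/\gamma+\vartheta^\alpha)$. Let $D_0$ be the part of this set in $D$. Apply the total variation estimate to $F\,1_D$, and note that $1_D\circ\Gamma=1_D$ except within $C\ell^{\alpha/4}$ of $\partial D$. This gives (\ref{meas}). All the errors are bounded by $C\nu^\kappa$ for some $\kappa>0$. Finally, for the largest admissible $m$ we have $\mu\le2^{-m-1}$ and $m+1\ge(2C_0\eps)^{-1/(\tau+1)}$. \hfill$\Box$

\subsection*{Proof of Corollary \ref{cor}}

Apply (\ref{meas}) to $F(z)=f(z)\,G((T^nz)_n)$. By (\ref{shadow}), $F(\Gamma z)$ differs from $f(z)\,G((T_{RG}^nz)_n)$ by at most $C\Delta\|f\|$ on $D_0$. This proves (\ref{path}). The choice $G=g(z_n)/\|g\|$ gives (\ref{dens}).

It remains to prove (\ref{relax}) with ${\bf U}_{RG}$ in place of ${\bf U}$. Write $n=qn'+j$ with $0\le j<q$, and put $\tilde f=f\circ\Phi$ and $\tilde g=g\circ\Phi\circ T_m^j$. We have to estimate $\int(\tilde f-\overline F)\;\tilde g\circ S_0^{n'}$. The complement of the $\gamma$-regular annuli is invariant, and it contributes at most $C\gamma^{\kappa_0}\|f\|\,\|g\|$. On one annulus, Fourier expansion in $\theta$ gives
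\begin{equation}
2\pi\sum_{l\ne0}\int_{\mathcal I}\tilde f_{-l}(I)\,\tilde g_l(I)\,e^{iln'\beta(I)}\,dI .
\end{equation}
Integrate by parts once, and sum over $l$ by the Cauchy-Schwarz and Parseval relations. The result is $\lesssim\|f\|\,\|g\|/(\eps^kn')$. Now take $\gamma=(\eps^kn)^{-\kappa_2}$ with $\kappa_2$ small, and decrease $\kappa$ if necessary. In case (C) we also take $k_*\ge k+1/\kappa_2$, so that the claim is trivial unless $\gamma\le\eps$. \hfill$\Box$

\section{Resonance Structure and the Separatrices}

Near a resonance the orbits of $H_m$ form islands. Saddles which share one level of $h_k$ need not share a level of $H_m$. We have to control the twist exponentially close to all these levels, uniformly in $m$. The key fact is that the period is a convex function of the energy there.

\begin{lemma}\label{period}
Let $h$ be real-analytic near a compact connected region $D$ of the plane or the cylinder, and let $h$ and $D$ satisfy the conditions in (B). Let $H$ be real-analytic and close enough to $h$ on a fixed complex neighbourhood of $D$. For small $\gamma$, a fixed neighbourhood of $D$ is covered, up to area $C\gamma^{\kappa_0}$, by at most $C$ disjoint annuli of closed orbits of $H$. On these annuli the energy $E$ is at distance at least $\gamma$ from the critical values, and the period satisfies
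\begin{equation}
c\le\per(E)\le C\log(1/\gamma),\qquad |\per'(E)|\ge\gamma .\label{per}
\end{equation}
Each annulus has an action-angle chart, which extends holomorphically together with $\per$ to a neighbourhood of width $\gamma^C$. The first two derivatives of both are bounded there by $\gamma^{-C}$. The constants do not depend on $H$.
\end{lemma}

\noindent\emph{Proof.} The period of $h$ is non-constant on every family of closed orbits. If $D$ has no saddle, there is only one family and this is the hypothesis. Otherwise, by connectedness, each maximal family ends on a level containing a saddle. There the period tends to infinity, and it is analytic along the family.

A component of a level set of $h$ is a closed orbit, a centre, or a graph whose vertices are saddles. By compactness it suffices to treat a small neighbourhood of one such component.

Near a closed orbit, the period is holomorphic in $E$ on a fixed disc and depends continuously on $H$. The same is true near a centre, in the variable $E-E_c$. To see this, use the analytic Morse lemma to write $H=E_c\pm(u^2+v^2)/2$. The period is the integral of the area density over the angle on the circle $u^2+v^2=2|E-E_c|$, and this is an even analytic function of the radius. In both situations the sublevel estimate applies to $\per'$.

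Now take a component with saddles. Near each saddle of $H$, the Morse lemma gives coordinates in which $H=E_i+uv$, and the area form is $w_i(u,v)\,du\,dv$ with $w_i\ge c$. They are holomorphic and uniformly bounded on a fixed polydisc, say of radius $2r_0$. Put $e_i=E-E_i$. An orbit crosses the box $|u|,|v|\le r_0$ in the time
\begin{equation}
\int_{|e_i|/r_0}^{r_0}w_i(\pm u,\pm e_i/u)\,\frac{du}{u}=-G_i(e_i)\log|e_i|+K_i(e_i).
\end{equation}
This follows by integrating the Taylor series of $w_i$ term by term. The monomials $(uv)^j$ produce the logarithm. For each quadrant, $G_i$ and $K_i$ are holomorphic and bounded on a fixed disc, and $G_i(0)=w_i(0,0)\ge c$.

The times of flight between boxes are holomorphic in $E$, with uniform bounds. A closed orbit in the neighbourhood makes at least one crossing, and at most two for each saddle. Summing over its crossings, we find
\begin{equation}
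\per''(E)=\sum_i\Bigl[\frac{G_i(e_i)}{e_i^2}+O\Bigl(\frac1{|e_i|}\Bigr)\Bigr]+O(1)\ \ge\ 1 ,
\end{equation}
provided that the neighbourhood is small and $H$ is close to $h$. The leading terms are all positive, so the relative position of the $E_i$ does not matter. On each of the boundedly many families, $|\per'|<\gamma$ therefore holds on at most one interval, of length at most $2\gamma$.

Remove the energies within $\gamma$ of a critical value, and those with $|\per'|<\gamma$. The formulae above give (\ref{per}). Since area is $\int\per\,dE$, the removed area is at most $C\gamma^{\kappa_0}$, after decreasing $\kappa_0$. Overlaps between annuli consist of whole orbits and can be deleted.

On a remaining annulus $|\nabla H|\ge c\sqrt\gamma$. Let $z(E)$ be a transversal with $z'=\nabla H/(\nabla H\cdot\nabla H)$ and $H(z(E))=E$. The map $(t,E)\mapsto\varphi_H^t(z(E))$ has Jacobian $\pm1$. Only times $|t|\le C\log(1/\gamma)$ are needed, so Gronwall's inequality bounds the derivative of the flow by $\gamma^{-C}$. Hence this map extends holomorphically to a neighbourhood of width $\gamma^C$, with derivatives at most $\gamma^{-C}$. By the implicit function theorem, so does the return time $\per(E)$. The chart is given by $\theta=2\pi t/\per(E)$ and $dI=\per\,dE/2\pi$. \hfill$\Box$

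\medskip
\noindent\emph{Proof of Lemma \ref{cover} in case (B).} By (\ref{uniform}), $H=\eps^{-k}H_m$ equals $h_k+O(\eps)$, and Lemma \ref{period} applies. Since $S_0=\varphi_H^{q\eps^k}$, we have
\begin{equation}
\beta=\frac{2\pi q\eps^k}{\per},\qquad \Bigl|\frac{d\beta}{dI}\Bigr|=\frac{4\pi^2q\,\eps^k|\per'|}{\per^3}.
\end{equation}
Properties 1 and 2 follow for $b$ large. \hfill$\Box$

\medskip
\noindent\emph{Proof of Lemma \ref{cover} in case (C).} Put $\lambda=\eps^{(k'-k)/2}$. By (\ref{uniform}),
\begin{equation}
H=\eps^{-k}H_m=h_\eps(J)+\lambda^2\bigl(h_{k'}+O(\eps)\bigr),\qquad h_\eps=h_k+O(\eps).
\end{equation}
Near each $J_*$, the function $h_\eps$ has a critical point $J_\eps=J_*+O(\eps)$. For $\sigma\ge\lambda$ put $J=J_\eps+\sigma P$. In the variables $(a,P)$, the flow of $H$ is the flow of
\begin{equation}
\frac{H-h_\eps(J_\eps)}{\sigma^2}=\frac12h_k''(J_*)P^2+\frac{\lambda^2}{\sigma^2}\,h_{k'}(a,J_*)+O(\sigma+\eps),\label{zoom}
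\end{equation}
run at speed $\sigma$. The expansion is uniform on a fixed complex strip in $a$ and on bounded complex sets in $P$. Choose $L$ large and $\sigma_0$ small, and apply Lemma \ref{period} in three kinds of zones.
\begin{itemize}
\item For $\sigma=\lambda$, the model $h$ is the pendulum formed by the first two terms of (\ref{zoom}). We take a region bounded by its level curves and containing $|P|\le L$. The critical points are non-degenerate and include a saddle.
\item For $\sigma=2^jL\lambda\le\sigma_0$, the model is $h_k''(J_*)P^2/2$ on each component of $1\le|P|\le2$. The perturbation is $O(L^{-2}+\sigma_0+\eps)$.
\item On each component of the part of $D$ where $|J-J_*|\ge\sigma_0/2$ for all $J_*$, the model is $h_k$ itself.
\end{itemize}
These $O(\log(1/\eps))$ zones cover a neighbourhood of $D$. The exceptional area in a zone of scale $\sigma$ is at most $C\sigma\gamma^{\kappa_0}$, and the sum is at most $C\gamma^{\kappa_0}$. Returning to the original variables changes the bounds by fixed powers of $\sigma\ge\lambda$. Since $\gamma\le\eps$, these are absorbed by increasing $b$. Overlaps again consist of whole orbits and can be deleted. \hfill$\Box$

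\medskip
This completes the proof of Theorem \ref{main} and Corollary \ref{cor}.

\section{Stochastic Properties of the Standard Map}

The standard map is the kick $J\mapsto J-\eps\sin a$ followed by the shear $a\mapsto a+J$. Put $\eta=\sqrt\eps$ and $J=\eta\xi$. Then
\begin{equation}
T=\varphi^\eta_{\xi^2/2}\circ\varphi^\eta_{-\cos a}.
\end{equation}
The construction of Appendix A applies on the cylinder, with small parameter $\eta$ and with $R$ and $\Pi$ equal to the identity. It gives $\Phi=\id$ and, up to a constant, $h_1=\xi^2/2-\cos a$. Any region $D=\{\xi^2/2-\cos a\le E_0\}$ with $E_0>1$ satisfies (B), and the proofs above apply without change.

\begin{theorem}\label{std}
For the standard map with small $\eps$ and the largest admissible $m$, the conclusions of Theorem \ref{main} and Corollary \ref{cor} hold with $\Delta\le C\exp(-c/\sqrt\eps)$. Conversely, if (\ref{meas}) and (\ref{shadow}) hold for some admissible $m$ and some $\Delta$, then $\Delta\ge\exp(-C/\sqrt\eps)$.
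\end{theorem}

\noindent\emph{Proof.} Only the converse remains. We use Gelfreich's theorem on the splitting of separatrices \cite{Gelfreich}. For small $\eps$, the stable and unstable curves of the fixed point $O=(\pi,0)$ follow the separatrix of the pendulum. Near the point $(0,2)$ they enclose a lobe of area at least $\exp(-C/\eta)$. Points on the two sides of the lobe approach $O$ inside $D$, forwards and backwards in time respectively, at distance at most $Ce^{-c\eta n}$.

We may assume that $\Delta$ is small. By (\ref{shadow}) with $n=0$ and $n=1$, we have $|T-T_m|\le C\Delta$ on $D_0$. By (\ref{meas}), $D_0$ is $C\Delta^{1/2}$-dense in $D$. Hence $|T-T_m|\le C\Delta^{1/2}$ on $D$. The function $H=H_m/\eta=h_1+O(\eta)$ is conserved by $T_m$, so $|H\circ T-H|\le C\Delta^{1/2}$ on $D$. On the boundary of the lobe it follows that, for every $n$,
\begin{equation}
|H-H(O)|\le Cn\Delta^{1/2}+Ce^{-c\eta n}.
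\end{equation}
With $n$ of order $\eta^{-1}\log(1/\Delta)$, the right-hand side is at most $C\eta^{-1}\Delta^{1/3}$. Near the lobe $\partial_\xi H\ge1$. The same bound therefore holds inside the lobe, and its area is at most $C\eta^{-1}\Delta^{1/3}$. Comparison with Gelfreich's lower bound proves the claim. \hfill$\Box$

\medskip
By (\ref{relax}), a density in the main resonance settles, after about $\eps^{-1/2}$ iterations, on its average along the orbits of $H_m$. It then stays close to this average forever. At small $\eps$, the quasi-linear diffusion equation of Ref.~\cite{Tzenov} can thus describe at most a transient.

\section{Examples}

We first show that (A) is hardly a restriction. Let $\delta=0$, and let $V=\sum_jv_jx^j$ near the origin be any potential other than a polynomial of degree at most two. If $v_j\neq0$ for some even $j\ge4$, then $V_0''\not\equiv0$ and $k=1$. Otherwise $v_s\ne0$ for some odd $s\ge3$. Since $V_l=O(J^{l/2})$, only the terms $l\le s$ of (\ref{h2}) contribute to the coefficient of $J^{s-1}$ in $h_2$. This coefficient is a rational function of $e^{i\omega}$. It has a pole at $\omega=2\pi/s$, which comes from $l=s$ alone, so it has only finitely many zeros. Thus \emph{(A) holds for every nonlinear kick and all but finitely many Diophantine tunes.}

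For the cubic map, $V={\cal C}x^4/4$, we have $k=1$ at every Diophantine tune. At the resonance $q=4$,
\begin{equation}
h_1=\frac{\delta(0)}2(x^2+p^2)+\frac{\cal C}8(x^4+p^4).
\end{equation}
For $\delta(0)\ne0$ all critical points are non-degenerate. The level curves are compact, and the period tends to zero at infinity. So (B) holds on arbitrarily large regions. When $\delta(0)\,{\cal C}<0$, these regions contain four saddles and four islands.

For the Henon map, $V={\cal S}x^3/3$, equation (\ref{h2}) gives
\begin{equation}
h_2=-\frac{{\cal S}^2}{16}\Bigl[3\cot\frac\omega2+\cot\frac{3\omega}2\Bigr]J^2=-\frac{{\cal S}^2}{8}\cot\frac\omega2\;\frac{4\cos\omega+1}{2\cos\omega+1}\,J^2 .\label{henon}
\end{equation}
Hence (A) holds with $k=2$ at every Diophantine tune with $\cos\omega\ne-1/4$. At the third order resonance,
\begin{equation}
h_1=\delta(0)J+\frac{\cal S}{12}(2J)^{3/2}\cos3a .
\end{equation}
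For $\delta(0)\ne0$ the closed orbits fill an open triangle, and the period tends to infinity at its boundary. So (B) holds inside each of these orbits.

Now let $q\ge5$ and $\omega=\omega_0+\eps^2\delta_2$ with $\delta_2\ne0$. Then $h_1=0$, and $h_2$ is $\delta_2J$ plus (\ref{henon}) evaluated at $\omega_0$. The latter is non-zero, because $2\cos\omega_0$ is an algebraic integer and cannot equal $-1/2$. The coefficient $h_j$ is a polynomial of degree at most $j+2$, and its part of degree $j+2$ does not involve $\delta_2$. With $\zeta=x-ip$, invariance under $R$ shows that $h_j$ is a function of $J$ for $j<q-2$. It also shows that $h_{q-2}$ is a function of $J$ plus ${\rm Re}\,(c_q\zeta^q)$. Thus (C) holds, on any disc whose boundary is not the resonant circle, provided that $c_q\ne0$.

Suppose that $c_q=0$. Set $\delta_2=0$, and scale $\eps$ to $1$ in the Taylor series. On the complex line $x+ip=0$, the map $T_{q-2}$ is then $\zeta\mapsto e^{i\omega_0}\zeta$, and it is conjugate to $T$ up to terms of degree $q$. Orbits of $T$ obey
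\begin{equation}
x_{n+1}+x_{n-1}-2x_n\cos\omega_0=-{\cal S}x_n^2\sin\omega_0 .
\end{equation}
After rescaling, the $x$-component of $\Phi$ on this line is therefore a series $\sum_jy_j\zeta^j$ with $y_1=1$ and
\begin{equation}
2(\cos j\omega_0-\cos\omega_0)\,y_j=\sum_{i=1}^{j-1}y_iy_{j-i},\qquad 2\le j\le q-1.
\end{equation}
These equations determine $y_2,\dots,y_{q-2}$ in $\mathbb{Q}(e^{i\omega_0})$, and they force the sum for $j=q-1$ to vanish. By Galois conjugation the sum also vanishes for $\omega_0=2\pi/q$. But there $\cos j\omega_0<\cos\omega_0$ for $2\le j\le q-2$, so $y_j$ has the sign $(-1)^{j-1}$. All terms of the sum then have the same sign, which is a contradiction. Theorem \ref{main} therefore applies at every resonance of order $q\ge5$.

Finally, some twist is necessary. For $V=x^2/2$ and a Diophantine tune, $T$ is conjugate to a rigid rotation whose angle is not a polynomial in $\eps$. The map $T_m$ rotates by a Taylor polynomial of this angle. Whenever the two angles differ, the orbits drift out of phase and (\ref{shadow}) fails.

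\section{Concluding Remarks}

The RG reduction of the Frobenius-Perron operator has been justified to all orders and for all times, away from resonances and near both strong and weak resonances. An individual RG orbit need not follow the true orbit with the same initial point. However, all but an exponentially small fraction of RG orbits follow nearby true orbits forever, and this pairing almost preserves area. That is enough to control densities and all their time correlations. The reduced equation contains no diffusion, and the approach to equilibrium is due to phase mixing.

The exponent $\kappa$ has not been optimized, and optimality of the exponential form has been shown only for the standard map. Resonant Hamiltonians with degenerate critical points, other than the circles in case (C), are not covered. Neither are maps with several degrees of freedom or with modulated parameters.

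\appendix
\section{}

We prove Lemma \ref{series} by Neishtadt's iteration \cite{Neishtadt}, adapted to the rotation $R$. Let $\|Y\|_s$ be the supremum of a vector field over $B_s$ and over $t\in[0,1]$, and let $\psi^*Y=(D\psi)^{-1}Y\circ\psi$. Real rotations preserve $B_s$ and this norm. The parameter $\eps$ is allowed to be complex.

\emph{The difference equation.} If $\Pi Y=0$, then the equation $R^*u-u=Y$ has a solution with
\begin{equation}
\Pi u=0,\qquad \|u\|_{s-d}\le Cd^{-\tau}\|Y\|_s .\label{hom}
\end{equation}
In the resonant case take $u=q^{-1}\sum_{j<q}j\,(R^*)^jY$.

In the non-resonant case we follow R\"ussmann \cite{Russmann}. For $z\in B_{s-d}$, the function $R_\theta^*Y(z)=\sum_{l\neq0}Y_l(z)e^{il\theta}$ is holomorphic and bounded by $2\|Y\|_s$ in a strip $|{\rm Im}\,\theta|<cd$. Parseval's relation gives $\sum_l|Y_l|^2e^{c|l|d}\le C\|Y\|_s^2$. The points $l\omega_0$ with $|l|\le N$ are $cN^{-\tau}$ apart on the circle, so
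\begin{equation}
\sum_{0<|l|\le N}|e^{il\omega_0}-1|^{-2}\le CN^{2\tau}.
\end{equation}
Dyadic summation gives $\sum_{l\ne0}e^{-c|l|d}|e^{il\omega_0}-1|^{-2}\le Cd^{-2\tau}$. The Cauchy-Schwarz inequality now yields (\ref{hom}) for $u=\sum_{l\ne0}Y_l/(e^{il\omega_0}-1)$.

\emph{One step.} Consider $R$ composed with the time-one map of a field $Z+P(t)$, where $Z=\Pi Z$ is autonomous. Initially $Z_0=0$, and $P_0(t)$ has the Hamiltonian $\eps\delta J+\eps V\circ R_{-\eps\delta t}$. This represents $T$. For small $\rho$ and $|\eps|$ we have $\|P_0\|_{6\rho}\le C|\eps|$. (For the standard map, the Hamiltonian is $\eta\xi^2/2-\eta\cos(a-\eta t\xi)$.)

Let $\overline P=\int_0^1P\,dt$, solve $R^*u-u=\overline P-\Pi\overline P$, and put
\begin{equation}
\chi(t)=u+\int_0^t(P-\Pi\overline P)\,dt' .
\end{equation}
Let $\psi_t^\sigma$ be the flow of $\chi(t)$ at time $\sigma$, with $t$ frozen. Since $\chi(1)=R^*\chi(0)$, we have $\psi_1^1=R^{-1}\psi_0^1R$. The change of variables $\psi_t^1$ therefore conjugates the map, by $\psi_0^1$, to a map of the same form, with
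\begin{align}
Z^+&=Z+\Pi\overline P,\\
P^+&=\bigl[(\psi_t^1)^*-1\bigr](Z+P)-\int_0^1\bigl[(\psi_t^\sigma)^*-1\bigr]\,\partial_t\chi\;d\sigma .\label{step}
\end{align}
If $\|\chi\|_{s-d}\le cd$, the Cauchy estimates give $\|(\psi_t^\sigma)^*Y-Y\|_{s-3d}\le Cd^{-1}\|\chi\|_{s-d}\|Y\|_{s-d}$. With (\ref{hom}) we obtain
\begin{equation}
\|P^+\|_{s-3d}\le Cd^{-\tau-1}\|P\|_s\,(\|Z\|_s+\|P\|_s).
\end{equation}
All these fields are Hamiltonian, holomorphic in $\eps$, and real for real $\eps$.

\emph{Iteration.} Make $m$ steps with $d=\rho/m$, starting from $s=6\rho$. Let $|\eps|\le\eps_m=(C_0m^{\tau+1})^{-1}$, with $C_0$ large. By induction, on the successive domains,
\begin{equation}
\|P_j\|\le2^{-j}C|\eps|,\qquad \|Z_j\|\le2C|\eps|,\qquad \|\chi_j\|\le2^{-j}C'|\eps|m^\tau\le cd .
\end{equation}
The composition $\Phi_m$ of the maps $\psi_0^1$ thus satisfies $|\Phi_m-\id|\le C|\eps|m^\tau$ on $B_{3\rho}$.

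By (\ref{step}), $P_j=O(\eps^{j+1})$, and hence $Z_{j+1}-Z_j=O(\eps^{j+1})$. The steps themselves do not depend on $m$. So the $Z_j$ converge to a formal series $\sum_j\eps^jX_{h_j}$, which agrees with $Z_m$ through order $m$. The Cauchy and Schwarz estimates on the disc $|\eps|\le\eps_m$ give
\begin{equation}
\|X_{h_m}\|_{3\rho}\le C\eps_m^{1-m},\qquad \|P_m\|_{3\rho}+\|Z_m-X_{H_m}\|_{3\rho}\le C\eps_m(|\eps|/\eps_m)^{m+1},
\end{equation}
the second for $|\eps|\le\eps_m/2$. Gronwall's inequality transfers the second bound to the time-one maps on $B_\rho$. Since $C\eps_m\le1$ for large $C_0$, Lemma \ref{series} follows.

\emph{Second order.} Let $\delta=0$ and $\widetilde V=V-\Pi V$, and let $W\circ R-W=\widetilde V$ with $\Pi W=0$. The first field $\chi$ has the Hamiltonian $\eps(W+t\widetilde V)$. By (\ref{step}), the Hamiltonian of $P_1$ is
\begin{equation}
\eps^2\Bigl[\{V,W+t\widetilde V\}-\tfrac12\{\widetilde V,W\}\Bigr]+O(\eps^3).
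\end{equation}
Averaging gives $h_2=\frac12\Pi\{\widetilde V,W\}$ up to a constant. In the non-resonant case, $\Pi\{\widetilde V,W\}=\partial_J\Pi(W\partial_a\widetilde V)$ and $W_l=V_l/(e^{il\omega}-1)$. This gives (\ref{h2}). The same formula holds for the Henon map with $q\ge5$, because $\{\widetilde V,W\}$ then has degree $4<q$.

\end{document}
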